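\documentclass[10pt]{article}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\dd{\,\mathrm{d}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Db{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\Poi{\mathrm{Poi}}
\newcommand\wt{\widetilde}
\newcommand\norm[1]{\lVert #1\rVert_\infty}

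\begin{document}

\title{A Short Proof of the Final Size Theorem for Bootstrap Percolation\\
in Random Graphs of Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bootstrap percolation, a vertex of a graph joins the infected set once it has as many infected neighbors as its threshold demands. For directed random graphs generated by a continuous kernel, Detering and Lin expressed the limiting fraction of infected vertices through the least fixed point of a non-linear integral operator. Their proof uses differential equations for finitely many types, followed by approximations of the kernel and of the thresholds. We give a short proof that needs none of these steps. Following an idea of Sellke, we generate the graph from one Poisson process per vertex. The final infected set can then be compared, from both sides, with sets that contain each vertex independently, and Chebyshev's inequality completes the argument. The proof works under weaker assumptions than the original one, and it also yields criteria for resilience.
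\end{abstract}

\section{Introduction}

\textit{Bootstrap percolation}, which goes back to \cite{CLR}, is a rule for spreading an infection along the edges of a graph. Some vertices are infected from the start, and each other vertex follows when sufficiently many of its neighbors have been infected. On a large random graph, the basic question is what proportion of the vertices the infection reaches.

For the Erd\H{o}s--R\'enyi graph this question was answered in detail by \cite{JLTV}. Graphs of \textit{rank one}, whose connection probabilities are products of vertex weights, were treated by \cite{AFP} and, in the directed case, by \cite{DMP}. There the answer comes from a scalar fixed point equation. The block models of \cite{DMPR} lead to a finite system of such equations, and \cite{TGL} studied two communities with growing degrees. Recently, \cite{DPS} gave a criterion under which the outcome of a cascade is determined by the local limit of the graph. Such a criterion has to be verified for the model at hand, and we do not use it.

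\cite{DL} considered a directed version of the model of \cite{BJR}, with a compact space of types and an arbitrary continuous kernel. Their main result, \cite[Theorem~2.9]{DL}, describes the final fraction of infected vertices by the least fixed point of an operator on a function space. The only earlier proof that we know is theirs. It first treats finitely many types and bounded thresholds by the differential equation method of \cite{Wormald}, with a separate argument for the end of the process, where the equations degenerate. It then approximates the kernel by step functions and shows that the corresponding least fixed points and derivatives converge. A further limit removes the bound on the thresholds.

In this paper we prove the theorem directly. Each vertex receives a Poisson process of rate one, and we read off its incoming edges from this process, in the order in which their tails become infected. For a function $u$ of the type, let $A(u)$ consist of the vertices whose process has reached their threshold by time $u$. When $u$ is deterministic, vertices belong to $A(u)$ independently. Two simple inductions place the final infected set between sets of this form, apart from an exceptional set of bounded expected size. We never have to follow the trajectory of the infection, so there is no final phase to analyze, and neither the kernel nor the thresholds have to be approximated.

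The idea of drawing a resistance for each individual in advance, and comparing it with the accumulated infection pressure, is due to \cite{Sellke}. It was developed for chain-binomial processes by \cite{ST}. For epidemics with finitely many types, see \cite{BC} and \cite{Neal}. The chain-binomial version was applied to bootstrap percolation in \cite{JLTV} and \cite{TGL}, and exploring one infected vertex at a time is also the starting point of \cite{DL}. The use of a direction in which the fixed point is stable appears in \cite{DMPR} and \cite{DL}. Our contribution is a form of Sellke's construction that accommodates general kernels and thresholds, together with the observation that monotonicity then does the remaining work. No result from these papers is used in the proofs.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:proofs} contains the coupling and the proof of the main result, Theorem~\ref{thm:main}, and then derives the resilience criteria. Appendix~\ref{sec:aux} checks some elementary properties of the operators.

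\section{Model and results}\label{sec:model}

{\em Random graph model:}
Let $\cS$ be a compact metric space and $\kappa:\cS^2\to[0,\infty)$ a kernel. Every $i\in[n]=\{1,\dots,n\}$ has a deterministic type $s_i\in\cS$ and a deterministic threshold $r_i\in\N_0$, both of which may depend on $n$. We write $\cV$ for these data and call it a vertex sequence. The random graph $G(n,\cV)$ contains each directed edge $i\to j$, $i\neq j$, independently with probability $\min\{1,\kappa(s_i,s_j)/n\}$.

{\em Bootstrap percolation:}
Put $\Db_0=\{j:r_j=0\}$, and let $\Db_m$ consist of all $j$ with at least $r_j$ in-neighbors in $\Db_{m-1}$. These sets increase to the \textit{final infected set} $\Db$. Call $B\subset[n]$ \textit{closed} if every $j\notin B$ has fewer than $r_j$ in-neighbors in $B$. The set $\Db$ is closed, and by induction every closed set contains all the $\Db_m$. Thus $\Db$ is the smallest closed set.

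\begin{assumption}\label{ass:reg}
For each $k\in\N_0$, the measure $\nu^{(n)}(k,\cdot)=n^{-1}\sum_{i:\,r_i=k}\delta_{s_i}$ converges weakly, as $n\to\infty$, to a Borel measure $\nu(k,\cdot)$ on $\cS$.
\end{assumption}

Let $\mu=\sum_k\nu(k,\cdot)$, so that $\mu(\cS)\le1$. We fix Borel densities $\eta_k$ of $\nu(k,\cdot)$ with respect to $\mu$ such that $\eta_k\ge0$ and $\sum_k\eta_k=1$ everywhere. In \cite{DL} the measures $\nu^{(n)}(k,\cdot)$ are required to converge on every Borel set. This implies Assumption~\ref{ass:reg}, since a continuous function on $\cS$ is a uniform limit of simple functions.

\subsection{Results}

\begin{assumption}\label{ass:ker}
The kernel $\kappa$ is continuous. Its maximum is denoted by $M$.
\end{assumption}

Both assumptions are in force from now on. Inequalities between functions hold at every point unless we say otherwise. We write $\xrightarrow{p}$ for convergence in probability, and \textit{whp} for ``with probability tending to one as $n\to\infty$''.

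{\em Related operators:}
For $x\in\R$ put $\psi_k(x)=\Pb(\Poi(\max\{x,0\})\ge k)$. For bounded Borel functions $f$ and $u$ on $\cS$ define
\[
\Lambda[f](y)=\int_\cS\kappa(s,y)f(s)\dd\mu(s),\qquad
\Phi[u](s)=\sum_{k=0}^\infty\eta_k(s)\,\psi_k(u(s)),\qquad
\Psi[f]=\Phi[\Lambda[f]].
\]
Let $\cF_b$ be the cone of non-negative bounded Borel functions on $\cS$. On $\cF_b$, the map $\Psi$ is the operator $\Psi_\kappa$ of \cite{DL}. Its Fr\'echet derivative at $f\in\cF_b$ is
\[
D\Psi f[h]=V[f]\,\Lambda[h],\qquad
V[f](s)=\sum_{k=1}^\infty\eta_k(s)\,\Pb\bigl(\Poi(\Lambda[f](s))=k-1\bigr)\in[0,1],
\]
as one sees by taking $v=\Lambda[h]$ in \eqref{eq:taylor} below.

\begin{lemma}[Properties of the operators]\label{lem:op}
\leavevmode
\begin{enumerate}
\item The operators $\Lambda$ and $\Phi$ preserve order. Each $\Lambda[f]$ is continuous, with $\norm{\Lambda[f]}\le M\norm f$.
\item We have $|\Phi[u]-\Phi[u']|\le|u-u'|$ and, for $f,v\in\cF_b$,
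\begin{equation}\label{eq:taylor}
\bigl|\Phi[\Lambda[f]+v]-\Psi[f]-V[f]\,v\bigr|\le v^2/2 .
\end{equation}
\item The iterates $f_0=0$, $f_{m+1}=\Psi[f_m]$ increase pointwise to a function $\hat f\le1$, which is the least fixed point of $\Psi$ in $\cF_b$.
\end{enumerate}
\end{lemma}

\subsubsection{Final fraction of infected vertices.}

\begin{theorem}[Final fraction of infected vertices]\label{thm:main}
Let $\hat f$ be the least fixed point of $\Psi$.
\begin{enumerate}
\item For every $\varepsilon>0$, whp $n^{-1}|\Db|\ge\int_\cS\hat f\dd\mu-\varepsilon$.
\item If some $h\in\cF_b$ satisfies
\begin{equation}\label{eq:stable}
D\Psi\hat f[h]<h\qquad\mu\text{-almost everywhere},
\end{equation}
then $n^{-1}|\Db|\xrightarrow{p}\int_\cS\hat f\dd\mu$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.9]{DL}. There, the existence of $\hat f$ is a hypothesis, and part~2 asks for a continuous $h\in\cF_b$ and an $\epsilon>0$ with $D\Psi\hat f[h]-h<-\epsilon$ on all of $\cS$.

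\subsubsection{Resilience.}

The following application is not needed for Theorem~\ref{thm:main}. Let $\wt\cV$ be a vertex sequence with $\wt\eta_0=0$, and mark its operators with a tilde. Then $D\wt\Psi0[h]=\wt\eta_1\Lambda[h]$. A \textit{seeding} of $\wt\cV$ is a vertex sequence $\cV$ with the same $\kappa$ and $\mu$, and with $\eta_k\le\wt\eta_k$ almost everywhere for $k\ge1$. This describes the effect of lowering some thresholds to zero.

\begin{corollary}[Resilience]\label{cor:res}
Let $h\in\cF_b$, and let $\Db$ be the final infected set of a seeding.
\begin{enumerate}
\item If $D\wt\Psi0[h]>h$, there is $\Delta>0$ such that, for every seeding with $\eta_0>0$ almost everywhere, whp $|\Db|\ge\Delta n$.
\item If $D\wt\Psi0[h]<h$, then for each $\alpha>0$ there is $\delta>0$ such that, for every seeding with $\nu(0,\cS)<\delta$, whp $|\Db|<\alpha n$.
\end{enumerate}
\end{corollary}

\begin{remark}
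These are the criteria of \cite[Theorem~2.11]{DL}, except that we require $\eta_0>0$ in part~1. Some condition on the location of the seeds is necessary, as was noted for block models by \cite{DMPR}. For example, take two equally frequent types, $\kappa(1,\cdot)=4$, $\kappa(2,\cdot)=0$, and all thresholds equal to one. Then $D\wt\Psi0[1]=2>1$, but seeds of type $2$ infect nobody.
\end{remark}

\section{Main proofs}\label{sec:proofs}

\subsection{Final fraction of infected vertices}

The proof has two ingredients. Proposition~\ref{prop:coupling} compares $\Db$ with sets of independently chosen vertices, and Lemma~\ref{lem:lln} is the law of large numbers for such sets. The lower bound then follows by iterating $\Psi$ from zero. The upper bound follows by exhibiting one function that the infection pressure cannot cross.

Let $n\ge2M$. The \textit{pressure} of a set $B\subset[n]$ on the type $y\in\cS$ is
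\[
W_B(y)=-\sum_{i\in B}\log\Bigl(1-\frac{\kappa(s_i,y)}n\Bigr).
\]
It is additive and increasing in $B$. Since $p\le-\log(1-p)\le p+p^2$ for $0\le p\le1/2$,
\begin{equation}\label{eq:W}
0\le W_B(y)-\frac1n\sum_{i\in B}\kappa(s_i,y)\le\frac{M^2}n,
\qquad W_B(y)\le\frac{2M|B|}n .
\end{equation}
Take independent Poisson processes $N_1,\dots,N_n$ of rate one. Write $N_j(x)$ for the number of points of $N_j$ in $(0,x]$, which is zero for $x\le0$. For $u:\cS\to\R$ put
\[
A(u)=\{j\in[n]:N_j(u(s_j))\ge r_j\}.
\]

\begin{proposition}[Coupling]\label{prop:coupling}
From $N_1,\dots,N_n$ one can construct a copy of $G(n,\cV)$ and a set $Z\subset[n]$ with $\Eb|Z|\le2M^2$ such that, for every $u:\cS\to\R$,
\begin{enumerate}
\item[(a)] if $u\le W_\Db$, then $A(u)\subset\Db\cup Z$;
\item[(b)] if $W_{A(u)}\le u$, then $\Db\subset A(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Construction:} We list the vertices as $i_1,\dots,i_n$ and reveal their outgoing edges in this order. Write $B_t=\{i_1,\dots,i_t\}$ and $B_0=\emptyset$. At step $t$, let $i_t$ be the smallest $j\notin B_{t-1}$ that has at least $r_j$ in-neighbors in $B_{t-1}$. If there is none, that is, if $B_{t-1}$ is closed, let $i_t$ be the smallest vertex outside $B_{t-1}$. Then, for every $j\in[n]$, let $X_{i_tj}$ be the number of points of $N_j$ in the interval
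\[
J_{i_tj}=\bigl(W_{B_{t-1}}(s_j),\,W_{B_t}(s_j)\bigr],
\]
and draw the edge $i_t\to j$ if $j\ne i_t$ and $X_{i_tj}\ge1$. Whatever the order, $J_{ij}$ has length $w_{ij}=W_{\{i\}}(s_j)$, and the intervals $J_{1j},\dots,J_{nj}$ are disjoint.

{\em Distribution:} Fix a matrix $x\in\N_0^{n\times n}$. Applied to the graph with edges $\{i\to j:i\ne j,\ x_{ij}\ge1\}$, the selection rule gives a deterministic order, and hence deterministic intervals $J_{ij}(x)$. The choice of $i_t$ uses only the rows $i_1,\dots,i_{t-1}$ of the matrix. By induction on $t$, therefore, $X=x$ holds if and only if $N_j$ has exactly $x_{ij}$ points in $J_{ij}(x)$ for all $i,j$. This event has probability $\prod_{i,j}\Pb(\Poi(w_{ij})=x_{ij})$. So the $X_{ij}$ are independent Poisson variables with means $w_{ij}$. Since $1-e^{-w_{ij}}=\kappa(s_i,s_j)/n$, our graph is a copy of $G(n,\cV)$. Let $Z$ be the set of all $j$ with $X_{ij}\ge2$ for some $i$. By \eqref{eq:W}, $\Eb|Z|\le\sum_{i,j}w_{ij}^2/2\le2M^2$.

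{\em Comparison:} We have $\sum_{i\in B_t}X_{ij}=N_j(W_{B_t}(s_j))$. Hence, for $j\notin B_t$,
\begin{equation}\label{eq:count}
\#\{\text{in-neighbors of $j$ in $B_t$}\}\le N_j(W_{B_t}(s_j)),\qquad\text{with equality if }j\notin Z.
\end{equation}
Let $T\le n$ be the first $t\geq 0$ for which $B_t$ is closed. For $t<T$, the vertex $i_{t+1}$ has at least $r_{i_{t+1}}$ in-neighbors in $B_t$, so $B_T\subset\Db$ by induction. As $\Db$ is the smallest closed set, $B_T=\Db$.

For (a), let $j\notin\Db\cup Z$. Since $\Db$ is closed, \eqref{eq:count} with $t=T$ gives $r_j>N_j(W_\Db(s_j))\ge N_j(u(s_j))$. Thus $j\notin A(u)$.

For (b), suppose that $B_t\subset A(u)$ for some $t<T$, and let $j=i_{t+1}$. Then $W_{B_t}\le W_{A(u)}\le u$, and \eqref{eq:count} gives $r_j\le N_j(W_{B_t}(s_j))\le N_j(u(s_j))$. Thus $B_{t+1}\subset A(u)$. By induction, $\Db=B_T\subset A(u)$.
\end{proof}

\begin{lemma}[Law of large numbers]\label{lem:lln}
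For fixed continuous functions $u,\varphi:\cS\to\R$,
\[
\frac1n\sum_{i\in A(u)}\varphi(s_i)\xrightarrow{p}\int_\cS\varphi\,\Phi[u]\dd\mu
\qquad\text{and}\qquad
\norm{W_{A(u)}-\Lambda[\Phi[u]]}\xrightarrow{p}0 .
\]
\end{lemma}

\begin{proof}
The events $\{i\in A(u)\}$ are independent, with probabilities $\psi_{r_i}(u(s_i))$. The first random variable therefore has variance at most $\norm\varphi^2/n$, and its mean is
\[
\sum_{k=0}^\infty\int_\cS\varphi(s)\,\psi_k(u(s))\,\nu^{(n)}(k,\mathrm{d}s).
\]
The $k$-th term converges by Assumption~\ref{ass:reg}. It is bounded in absolute value by $\norm\varphi\psi_k(\norm u)$, which is summable in $k$. So the mean tends to $\int\varphi\,\Phi[u]\dd\mu$, and Chebyshev's inequality gives the first claim.

With $\varphi=\kappa(\cdot,y)$, we obtain $n^{-1}\sum_{i\in A(u)}\kappa(s_i,y)-\Lambda[\Phi[u]](y)\xrightarrow{p}0$ for each $y$. Given $\delta>0$, uniform continuity of $\kappa$ provides a finite set $Y\subset\cS$ such that every $y\in\cS$ has some $y'\in Y$ with $\norm{\kappa(\cdot,y)-\kappa(\cdot,y')}\le\delta$. Replacing $y$ by $y'$ changes the above difference by at most $2\delta$. The convergence is thus uniform in $y$, and the second claim follows from \eqref{eq:W}.
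\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the graph constructed in Proposition~\ref{prop:coupling}. Markov's inequality gives $|Z|/n\xrightarrow{p}0$.

{\em Lower bound:} Let $f_m$ be the iterates from Lemma~\ref{lem:op}. We show by induction on $m$ that
\begin{equation}\label{eq:ind}
\text{for every }\delta>0,\text{ whp}\qquad W_\Db\ge\Lambda[f_m]-\delta
\quad\text{and}\quad n^{-1}|\Db|\ge\int_\cS f_m\dd\mu-\delta .
\end{equation}
This is trivial for $m=0$. Assume it for $m$, fix $\delta>0$, and put $u=\Lambda[f_m]-\delta$. By Lemma~\ref{lem:op}, $u$ is continuous and $\Phi[u]\ge f_{m+1}-\delta$. By \eqref{eq:ind} and Proposition~\ref{prop:coupling}(a), whp $A(u)\subset\Db\cup Z$. Hence, by \eqref{eq:W} and Lemma~\ref{lem:lln}, whp
\begin{align*}
W_\Db&\ge W_{A(u)}-2M|Z|/n\ge\Lambda[f_{m+1}]-(M+1)\delta,\\
n^{-1}|\Db|&\ge n^{-1}|A(u)|-|Z|/n\ge\int_\cS f_{m+1}\dd\mu-2\delta .
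\end{align*}
As $\delta$ was arbitrary, \eqref{eq:ind} holds for $m+1$. Part~1 follows because $\int f_m\dd\mu\uparrow\int\hat f\dd\mu$.

{\em Upper bound:} Call a continuous function $u$ a \textit{barrier} if $\Lambda[\Phi[u]]\le u-c$ for some constant $c>0$. For a barrier, Lemma~\ref{lem:lln} shows that whp $W_{A(u)}\le u$. By Proposition~\ref{prop:coupling}(b) and Lemma~\ref{lem:lln},
\begin{equation}\label{eq:barrier}
\Db\subset A(u)\ \text{ whp},\qquad\text{and}\qquad n^{-1}|A(u)|\xrightarrow{p}\int_\cS\Phi[u]\dd\mu .
\end{equation}
It remains to find barriers arbitrarily close to $\Lambda[\hat f]$.

Write $V=V[\hat f]$ and $g=h-V\Lambda[h]$. By \eqref{eq:stable}, $g>0$ almost everywhere, so we can choose $\gamma>0$ with $M\mu(g<\gamma)\le1/2$. Put $v=\Lambda[h]+\gamma$. Since $V\le1$, we have $Vv\le h-g+\gamma\le h+\gamma\mathbf 1_{\{g<\gamma\}}$ almost everywhere. Consequently
\[
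\Lambda[Vv]\le\Lambda[h]+\gamma/2=v-\gamma/2 .
\]
For $a>0$ consider the continuous function $u_a=\Lambda[\hat f]+av$. From \eqref{eq:taylor} and $\Psi[\hat f]=\hat f$ we get $\Phi[u_a]\le\hat f+aVv+a^2\norm v^2/2$. Applying $\Lambda$ gives, for all sufficiently small $a$,
\begin{equation}\label{eq:ua}
\Lambda[\Phi[u_a]]\le u_a-a\gamma/2+Ma^2\norm v^2/2\le u_a-a\gamma/4 .
\end{equation}
So $u_a$ is a barrier. Moreover, $\Phi[u_a]\le\hat f+a\norm v$ by Lemma~\ref{lem:op}. Given $\varepsilon>0$, choose $a$ so small that also $a\norm v<\varepsilon$. Then \eqref{eq:barrier} yields $n^{-1}|\Db|\le\int\hat f\dd\mu+\varepsilon$ whp. Together with part~1, this proves part~2.
\end{proof}

\begin{remark}
The proof also identifies the types of the infected vertices, a refinement that \cite{DL} suggest on the basis of simulations. Under \eqref{eq:stable}, and with $a$ chosen as above, whp $\Db\subset A(u_a)$ and $|A(u_a)\setminus\Db|\le2\varepsilon n$. Applying Lemma~\ref{lem:lln} to $u_a$ and letting $\varepsilon\to0$ gives $n^{-1}\sum_{i\in\Db}\varphi(s_i)\xrightarrow{p}\int\varphi\hat f\dd\mu$ for every continuous $\varphi$.
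\end{remark}

\subsection{Resilience}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
For every seeding, the non-negative differences $\wt\eta_k-\eta_k$, $k\ge1$, sum to $\eta_0$. Hence
\begin{equation}\label{eq:seed}
\wt\Phi[u]\le\Phi[u]\le\wt\Phi[u]+\eta_0\qquad\text{almost everywhere}.
\end{equation}

For part~1, put $v=\Lambda[h]$. The hypothesis reads $\wt\eta_1v>h$, so $v>0$ and $\wt\eta_1>0$. Because $v>0$, none of the functions $\kappa(\cdot,y)$ vanishes almost everywhere. Thus $\Lambda$ maps functions that are positive almost everywhere to strictly positive continuous functions. In particular $\Lambda[\wt\eta_1v]>\Lambda[h]=v$, and by compactness $\min_\cS\Lambda[\wt\eta_1v]/v>1$. Also $\wt\Phi[av]\ge\wt\eta_1(1-e^{-av})\ge ae^{-a\norm v}\wt\eta_1v$ for $a>0$. So there is $a_0>0$, depending only on $\wt\cV$ and $h$, with $\Lambda[\wt\Phi[av]]>av$ for $0<a\le a_0$.

Now let $\hat f$ belong to a seeding with $\eta_0>0$ almost everywhere. Since $\hat f\ge\eta_0$, the number $b=\min_\cS\Lambda[\hat f]/v$ is positive. If $b\le a_0$, then \eqref{eq:seed} gives $\Lambda[\hat f]=\Lambda[\Phi[\Lambda[\hat f]]]\ge\Lambda[\wt\Phi[bv]]>bv$, which contradicts the definition of $b$. Therefore $\Lambda[\hat f]\ge a_0v$ and $\int\hat f\dd\mu\ge\int\wt\Phi[a_0v]\dd\mu>0$. By Theorem~\ref{thm:main}, half of the last integral will serve as $\Delta$.

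For part~2, the least fixed point of $\wt\Psi$ is $0$, and it satisfies \eqref{eq:stable}. Construct $\gamma$, $v$ and $u_a=av$ for $\wt\cV$ as in the proof of Theorem~\ref{thm:main}, with $a$ so small that \eqref{eq:ua} holds and $a\norm v<\alpha/2$. By \eqref{eq:seed}, every seeding satisfies
\[
\Lambda[\Phi[u_a]]\le u_a-a\gamma/4+M\nu(0,\cS),\qquad
\int_\cS\Phi[u_a]\dd\mu<\alpha/2+\nu(0,\cS).
\]
Choose $0<\delta<\alpha/2$ with $M\delta\le a\gamma/8$. If $\nu(0,\cS)<\delta$, then $u_a$ is a barrier for the seeding, and \eqref{eq:barrier} gives the claim.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:op}]
The statements about $\Lambda$ follow from $0\le\kappa\le M$, $\mu(\cS)\le1$, the continuity of $\kappa$ and dominated convergence.

Let $\pi_k(x)=e^{-x}x^k/k!$ and $\pi_{-1}=0$. We have $\psi_0=1$, and every $\psi_k$ is constant on $(-\infty,0]$. On $[0,\infty)$, for $k\ge1$,
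\[
\psi_k'=\pi_{k-1}\in[0,1],\qquad\psi_k''=\pi_{k-2}-\pi_{k-1}\in[-1,1].
\]
Since $\Phi[u](s)$ is a convex combination of the numbers $\psi_k(u(s))$, the monotonicity and the Lipschitz bound for $\Phi$ follow, and Taylor's formula gives \eqref{eq:taylor}.

As $f_0\le f_1$ and $\Psi$ preserves order, the $f_m$ increase to a Borel function $\hat f\le1$. By monotone convergence, $\Lambda[f_m]\to\Lambda[\hat f]$ pointwise, and the Lipschitz bound gives $\hat f=\lim_m\Phi[\Lambda[f_m]]=\Psi[\hat f]$. Any fixed point in $\cF_b$ dominates $f_0$, hence every $f_m$, hence $\hat f$.
\end{proof}

\end{document}
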